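# Ground-state spin glass order for quantum Heisenberg magnets with long-range random exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum Heisenberg model on $\mathbb Z^d$ with independent centered Gaussian couplings of size $r^{-\alpha}$ at distance $r$. For every $d\geq1$ and $d/2<\alpha<3d/2$, a range which contains the RKKY exponent $\alpha=d$, we prove that the ground state has Edwards–Anderson order and spontaneously breaks the $SU(2)$ symmetry in two situations: i) there is one spin per site and the spin $S$ is large, and ii) $S\geq1/2$ is arbitrary and the sites carry large, finite, weakly coupled islands of spins. The proof is an induction on length scales for the three largest eigenvalues of the correlation matrix. In the second situation it starts from an infrared bound which is derived without reflection positivity.

## 1. Introduction

The canonical spin glasses are alloys in which nearly isotropic quantum spins interact through the RKKY exchange. This exchange decays like $r^{-d}$ and has an effectively random sign. Following Edwards and Anderson [8], one models it by independent couplings of the same size (cf. [5]). The basic question is whether the spins freeze into an irregular pattern.

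For classical spins the question is trivial at zero temperature. For quantum spins it is not, since zero-point motion may melt the pattern and leave a spin liquid or a random-singlet state. Bray and Moore [4] predicted that the mean-field model freezes for every $S$, and numerical work supports this [12]. Sachdev and Ye [20] found a spin liquid in its $SU(M)$ version at large $M$. In finite dimensions the evidence for freezing is numerical or semiclassical [16, 21]. Rigorous arguments face several obstacles: the model is frustrated, it has a sign problem, it lacks the gauge symmetry of classical spin glasses, and even its classical ground states are unknown.

Here we prove that the ground state freezes for power-law exchange in any dimension. Our results come in two cases. The first concerns the usual model at a fixed, sufficiently large spin. The second covers every spin, including $S=1/2$, in a model with many spins per site.

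The argument never identifies the frozen pattern. An average over the couplings inside a block bounds the susceptibility of scalar products of block spins. These observables also move slowly, so their variance is small. Since no more than three vectors in $\mathbb R^3$ are mutually orthogonal, the correlation matrix of the block then has at most three large eigenvalues. This forces the patterns of neighboring blocks to merge into one.

Section 2 contains this rank argument and relates the eigenvalues to the usual order parameters. Section 3 proves a rescaling inequality, the initial estimates and the main theorems. Auxiliary bounds are collected in two appendices.

### 1.1. The model

For $K\in\mathbb N_0$ and $n\in\mathbb N$ let $V=\{1,\dots,2^K\}^d\times\{1,\dots,n\}$. We write $\bar x\in\mathbb Z^d$ for the position of $x\in V$ and measure distances in the maximum norm. The $n$ points with a common position form an *island*.

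Each $x\in V$ carries spin operators $\mathbf S_x$ of spin $S\in\{\frac12,1,\frac32,\dots\}$. We set $\hbar=(S(S+1))^{-1/2}$ and $\sigma_x=\hbar\,\mathbf S_x$, so that
$$
\sigma_x\cdot\sigma_x=1,\qquad[\sigma_x^a,\sigma_y^b]=i\hbar\,\delta_{xy}\,\epsilon_{abc}\,\sigma_x^c,\qquad\hbar^2\leq\tfrac43 .
$$
The Hamiltonian is
$$
H=-\sum_{x<y}J_{xy}\,\sigma_x\cdot\sigma_y-h\sum_x\xi_x\cdot\sigma_x ,
$$
where the first sum runs over unordered pairs. We put $J_{yx}=J_{xy}$ and $J_{xx}=0$. Throughout we assume:

**(I)** The couplings are independent centered Gaussians with
$$
\mathbb E J_{xy}^2=\frac1n\quad\text{if }\bar x=\bar y,\qquad\mathbb E J_{xy}^2=\frac{g^2}{n\,|\bar x-\bar y|^{2\alpha}}\quad\text{if }\bar x\neq\bar y .
$$

**(II)** The $\xi_x$ are standard Gaussian vectors in $\mathbb R^3$, independent of each other and of the couplings.

**(III)** The parameters satisfy $g\in(0,1]$, $h\in[0,1]$ and $d/2<\alpha<3d/2$.

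The choice $n=g=1$, $h=0$ is the usual long-range Heisenberg spin glass. The condition $\alpha>d/2$ makes its energy extensive. For $\alpha>d$ the interaction is absolutely summable.

We denote by $\langle\cdot\rangle$ the Gibbs state at inverse temperature $\beta$. The *ground state* is its limit as $\beta\to\infty$ at fixed $V$. Unless stated otherwise, $C$ denotes constants which depend only on $d$ and $\alpha$.

### 1.2. Main results

We use both of the customary formulations of Edwards–Anderson order.

**Definition 1.1.** The model has *spin glass order of strength* $m>0$ if its ground state satisfies
$$
\frac1{|V|^2}\sum_{x,y\in V}\mathbb E\big[\langle\sigma_x\cdot\sigma_y\rangle^2\big]\geq\frac{m^2}3\qquad\text{for }h=0\text{ and all }K,\tag{1.1}
$$
and
$$
\liminf_{h\downarrow0}\ \liminf_{K\to\infty}\ \frac1{|V|}\sum_{x\in V}\mathbb E\big[|\langle\sigma_x\rangle|^2\big]\geq m.\tag{1.2}
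$$

At $h=0$ rotation invariance gives $\langle\sigma_x\rangle=0$. Hence (1.2) says that the $SU(2)$ symmetry is spontaneously broken. The value $m=1$ corresponds to completely frozen spins.

#### Case 1: Large spin

**Theorem 1.2.** *Assume (I)–(III) and let $n=g=1$.*

*(i) There is $C<\infty$ such that for all $S>C^2$ the model has spin glass order of strength $1-CS^{-1/2}$.*

*(ii) For $h=0$ the ground state satisfies*
$$
\lim_{S\to\infty}\ \limsup_{K\to\infty}\ \frac1{|V|^2}\sum_{x,y\in V}\big(\mathbb E\langle\sigma_x\cdot\sigma_y\rangle\big)^2=0 .
$$

The threshold for $S$ in (i) does not depend on the volume. Part (ii) shows that the order is glassy: at large spin, deterministic patterns such as ferromagnetic or Néel order account for an arbitrarily small part of (1.1).

#### Case 2: Arbitrary spin

**Theorem 1.3.** *Assume (I)–(III). For every $S\geq1/2$ there is $\delta=\delta(S,d,\alpha)>0$ with the following property. If $g\leq\delta$ and $n\geq C\delta^{-8}g^{-4}$, then the model has spin glass order of strength $\delta/2$.*

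The island size $n$ stays fixed as $K\to\infty$. In contrast to Theorem 1.2, this result is not semiclassical. It excludes a spin liquid for a finite-dimensional system of spins $1/2$.

Neither theorem covers $\alpha\geq3d/2$, nearest-neighbor couplings, or $S=1/2$ with $n=1$. We do not claim that the exponent $3d/2$ is optimal, and we do not address replica symmetry breaking.

### 1.3. Comparison with existing results

To our knowledge, the literature contains no proof of spin glass order for a quantum Heisenberg model with centered couplings in finite dimensions.

The closest quantum result is due to Leschke, Manai, Ruder and Warzel [14]. They prove order in the mean-field Ising spin glass with a weak transverse field. Extending a classical argument (cf. [1]), they combine Gaussian integration by parts with the Falk–Bruch inequality [9]. We use the same combination, applied to block observables on every length scale.

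For classical Ising spins with power-law couplings, a spin glass phase at positive temperature was established very recently. Franz [10] treats $d=1$ and $1/2<\alpha<1$, and Okuyama and Ohzeki [17] treat arbitrary dimensions; see [11] for replica symmetry breaking. As in [10], we sum the loss of order over dyadic scales, a scheme which goes back to Dyson [6]. The estimate of that loss in [10] uses gauge transformations of classical spins, which have no counterpart here.

Proofs of continuous symmetry breaking for quantum spins have mostly relied on reflection positivity [7, 13]. Recent work reaches the ferromagnet [18] and antiferromagnets with nearly uniform couplings [23]. For discrete symmetries, Yin and Lucas [22] treat disordered magnets under a Peierls condition. None of these results applies to centered couplings. The last step of Section 3.3, which confronts an infrared bound with two sum rules, follows an idea of Kennedy, Lieb and Shastry [13].

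## 2. Fluctuations and the correlation matrix

For real $f\in\mathbb R^V$ let $\sigma(f)=\sum_xf_x\sigma_x$. Equal components of such vectors commute, so $\sigma(f)\cdot\sigma(f')$ is self-adjoint. If $f,f'$ are $\ell^2$-unit vectors supported in a set of $N$ points, then
$$
\|\sigma^a(f)\|\leq\sqrt N,\qquad\|[\sigma^a(f),\sigma^b(f')]\|\leq\hbar.\tag{2.1}
$$
The *correlation matrix* $G_{xy}=\langle\sigma_x\cdot\sigma_y\rangle$ is real, positive semidefinite and has unit diagonal. For $B\subset V$ let $G_B$ be its restriction to $B$. We define $m(B)$ as the sum of the three largest eigenvalues of $G_B$, or of all of them if $|B|<3$. We also set
$$
v(B)=\sup_{f,f'}\operatorname{Var}\big(\sigma(f)\cdot\sigma(f')\big),
$$
where $f,f'$ range over the unit vectors in $\mathbb R^B$ and $\operatorname{Var}(O)=\langle O^2\rangle-\langle O\rangle^2$.

Our first result states that $m$ is almost superadditive. It holds in any state.

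**Theorem 2.1.** *If $B$ is the disjoint union of $B_1,\dots,B_p$, then*
$$
m(B)\geq\sum_{j=1}^pm(B_j)-Cp\,\big(v(B)+\hbar|B|\big)^{1/2}.
$$

*Proof.* Consider the span of the eigenvectors which define $m(B_1),\dots,m(B_p)$. Its dimension is at most $3p$. Let $a_1\geq a_2\geq\dots$ be the eigenvalues of the compression of $G_B$ to this space, with orthonormal eigenvectors $f_i$. Their sum is $\sum_jm(B_j)$, and $a_1+a_2+a_3\leq m(B)$ by the variational principle. It therefore suffices to show
$$
a_4^2\leq C\big(v(B)+\hbar|B|\big)\tag{2.2}
$$
whenever $a_4$ exists and is positive.

Write $\sigma_i=\sigma(f_i)$ for $i\leq4$. Since $\langle\sigma_i\cdot\sigma_j\rangle=a_i\delta_{ij}$,
$$
Q:=\sum_{i,j\leq4}\frac{\langle(\sigma_i\cdot\sigma_j)^2\rangle}{a_ia_j}\leq4+\frac{16\,v(B)}{a_4^2}.
$$
For a lower bound put $P^{ab}=\sum_{i\leq4}a_i^{-1}\sigma_i^a\sigma_i^b$. By (2.1), the operators $\sigma_i^a\sigma_j^a\sigma_i^b\sigma_j^b$ and $\sigma_i^a\sigma_i^b\sigma_j^b\sigma_j^a$ differ by at most $2\hbar|B|$ in norm. Hence
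$$
Q+\frac{C\hbar|B|}{a_4^2}\geq\sum_{a,b}\langle P^{ab}(P^{ab})^*\rangle\geq\sum_a\langle P^{aa}\rangle^2\geq\frac13\Big(\sum_a\langle P^{aa}\rangle\Big)^2=\frac{16}3 .
$$
As $16/3>4$, the two bounds give (2.2). ∎

To estimate variances, let $\beta<\infty$. For self-adjoint $O,O'$ define
$$
\chi(O,O')=\frac{d}{dt}\langle O\rangle_{H-tO'}\Big|_{t=0},\qquad\chi(O)=\chi(O,O),\qquad c(O)=\langle[O,[H,O]]\rangle .
$$
The susceptibility $\chi$ is $\beta$ times the truncated Duhamel function. It is a symmetric positive semidefinite bilinear form. We need the following version of the Falk–Bruch inequality [9, 7].

**Proposition 2.2.** *For self-adjoint $O$ one has $c(O)\geq0$ and*
$$
\operatorname{Var}(O)\leq\beta^{-1}\chi(O)+\tfrac12\sqrt{\chi(O)\,c(O)}.\tag{2.3}
$$

*Proof.* Assume $\langle O\rangle=0$. Let $E_k$ be the eigenvalues of $H$ and $p_k$ their Gibbs weights. Let $\mu$ put mass $|O_{kl}|^2(p_k-p_l)/(E_l-E_k)$ at $t=E_l-E_k$, where the quotient means $\beta p_k$ if $E_k=E_l$. Then
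$$
\chi(O)=\int d\mu,\qquad c(O)=\int t^2\,d\mu,\qquad\operatorname{Var}(O)=\int\frac t2\coth\frac{\beta t}2\,d\mu .
$$
Now use $s\coth s\leq1+|s|$ and the Cauchy–Schwarz inequality. ∎

The quantity $m(V)$ controls both order parameters of Definition 1.1.

**Theorem 2.3.** *Suppose there are $m,h_0>0$ such that $\mathbb E\,m(V)\geq m|V|$ for all $K$, all $h\in[0,h_0]$ and all finite $\beta\geq|V|/\hbar$. Then the model has spin glass order of strength $m$.*

*Proof.* The hypothesis extends to the ground state by dominated convergence. Since $\sum_{x,y}G_{xy}^2=\operatorname{tr}G^2\geq m(V)^2/3$, Jensen's inequality gives (1.1).

Now let $h>0$, and let $f_1,f_2,f_3$ be the leading eigenvectors of $G$. Bessel's inequality gives
$$
m(V)\leq\sum_x|\langle\sigma_x\rangle|^2+\sum_{i,a}\operatorname{Var}(\sigma^a(f_i)).
$$
We have $\chi(\sigma^a(f_i))\leq X':=\sum_{x,b}\chi(\sigma_x^b)$. Gaussian integration by parts yields
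$$
h\,\mathbb EX'=\sum_x\mathbb E\,\xi_x\cdot\langle\sigma_x\rangle\leq C|V| .
$$
By Lemma A.3, $c(\sigma^a(f_i))\leq CY_V$ with $\mathbb EY_V=o(|V|)$ as $K\to\infty$. Thus (2.3) implies
$$
\frac1{|V|}\sum_x\mathbb E|\langle\sigma_x\rangle|^2\geq m-\frac C{h\beta}-C\Big(\frac{\mathbb EY_V}{h|V|}\Big)^{1/2}.
$$
The bound on $\mathbb EY_V$ is uniform in $\beta$. Letting $\beta\to\infty$ and then $K\to\infty$ proves (1.2). ∎

## 3. Proof of spin glass order

### 3.1. A rescaling inequality

For $0\leq k\leq K$, partition $V$ into blocks consisting of all islands in a dyadic cube of side $2^k$. Let $\mathbb E_k$ denote the expectation over the disorder and over a uniformly chosen block $B$ of this partition. We set
$$
m_k=\mathbb E_k\,\frac{m(B)}{|B|},\qquad\theta=\frac{3d}2-\max\{\alpha,d\}>0 .
$$
All the $m_k$ refer to the Gibbs state of the full system in $V$.

**Theorem 3.1.** *For finite $\beta\geq|V|/\hbar$ and $1\leq k\leq K$,*
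$$
m_k\geq m_{k-1}-C\,(\hbar/g)^{1/2}\,n^{-1/8}\,2^{-k\theta/6}.
$$

*Proof.* Let $R=2^k$ and $N=|B|=nR^d$. Let $O=\sigma(f)\cdot\sigma(f')$ with unit vectors $f,f'\in\mathbb R^B$. Up to an additive constant,
$$
O=\sum_{x<y}(f_xf'_y+f_yf'_x)\,\sigma_x\cdot\sigma_y ,
$$
and the squares of the coefficients sum to at most $2$. The norm of a positive semidefinite matrix is at most its trace, so
$$
\chi(O)\leq2X_B,\qquad X_B:=\sum_{x<y\text{ in }B}\chi(\sigma_x\cdot\sigma_y).
$$
Lemma A.3 gives $c(O)\leq C\hbar^2NY_B$. Neither $X_B$ nor $Y_B$ depends on $f$ or $f'$. Therefore (2.3) and $\beta\geq N/\hbar$ imply
$$
\frac{v(B)}{N^2}\leq C\hbar\bigg(\frac{X_B}{N^3}+\Big(\frac{X_B}{N^3}\,Y_B\Big)^{1/2}\bigg).
$$
By Lemmas A.2 and A.3,
$$
\mathbb E_k\frac{X_B}{N^3}\leq\frac{C\,R^{\alpha-3d/2}}{gn},\qquad\mathbb E_kY_B\leq C\sqrt n\,R^{(d-\alpha)_+}\log(2R).
$$
The two powers of $R$ multiply to $R^{-\theta}$. The Cauchy–Schwarz inequality now gives
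$$
\mathbb E_k\,\frac{v(B)+\hbar N}{N^2}\leq C\,\frac\hbar g\,n^{-1/4}R^{-\theta/3}.
$$
Apply Theorem 2.1 to the $2^d$ subblocks of $B$, take expectations and use Jensen's inequality. ∎

Summation over $k$ reduces order in the whole system to an estimate on single islands.

**Corollary 3.2.** *For finite $\beta\geq|V|/\hbar$,*
$$
\frac{\mathbb E\,m(V)}{|V|}\geq m_0-C\,(\hbar/g)^{1/2}\,n^{-1/8}.
$$

### 3.2. Initial scale estimates

**Theorem 3.3.**

*(i) If $n=1$, then $m_0=1$.*

*(ii) For every $S\geq1/2$ there is $\delta\in(0,1)$ such that $m_0\geq\delta$ whenever $g,h\leq\delta$, $n\geq1/\delta$ and $|V|/\hbar\leq\beta<\infty$.*

Part (i) is the identity $G_{xx}=1$. We prove (ii) by contradiction. If $m_0$ is small, we bound the weight of $G$ on the eigenvectors of the coupling matrix of an island. This bound turns out to be incompatible with the length of the spins and their energy.

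### 3.3. Proof of Theorem 3.3(ii)

Fix $S$ and suppose that the claim fails. Then there is a sequence of parameters along which
$$
n\to\infty,\qquad g,h\to0,\qquad\beta\to\infty,\qquad m_0\to0.\tag{3.1}
$$
All limits in this section are taken along this sequence, and we pass to subsequences freely. Constants may depend on $S$ and on the test function $w$ below.

Let $I$ be the random island in $\mathbb E_0$. The field which the rest of the system exerts on $x\in I$ is $F_x^{\rm out}=\sum_{y\notin I}J_{xy}\sigma_y+h\xi_x$. It commutes with all spins in $I$. Lemma A.1 gives
$$
\mathbb E_0\,\frac1n\sum_{x\in I}\langle|F_x^{\rm out}|^2\rangle\leq C(g^2+h^2)\to0.\tag{3.2}
$$

Complete $(J_{xy})_{x,y\in I}$ by independent centered Gaussian diagonal entries of variance $2/n$. The result is a GOE matrix $A$. Up to a constant, the interaction inside $I$ equals $-\frac12\sum_{x,y}A_{xy}\sigma_x\cdot\sigma_y$.

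We use two standard facts [2]. The norm $\|A\|$ tends to $2$ in every $L^p$. The empirical eigenvalue distribution tends in probability to
$$
\rho(d\lambda)=\frac1{2\pi}\sqrt{4-\lambda^2}\,d\lambda .
$$
Let $\lambda_i,f_i$ be the eigenvalues and normalized eigenvectors of $A$, and put $O_{ij}=\sigma(f_i)\cdot\sigma(f_j)$. We introduce the positive measures
$$
\nu_n=\mathbb E_0\,\frac1n\sum_i\langle O_{ii}\rangle\,\delta_{\lambda_i},\qquad\kappa_n=\mathbb E_0\,\frac1{n^2}\sum_{i,j}\chi(O_{ij})\,\delta_{(\lambda_i,\lambda_j)} .
$$
Since $\operatorname{tr}G_I=n$, the first is a probability measure. We may assume that it converges, with all its moments, to a probability measure $\nu$ on $[-2,2]$. We write $\nu(p)=\int p\,d\nu$ and set
$$
e_0=\int\lambda\,\nu(d\lambda).
$$

The first lemma computes the susceptibilities from $\nu$.

**Lemma 3.4.** *The measures $\kappa_n$ converge weakly to a measure $\kappa$ on $[-2,2]^2$ of total mass $e_0$, and*
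$$
(\lambda-\lambda')\,\kappa=\nu\otimes\rho-\rho\otimes\nu.\tag{3.3}
$$

*Proof.* Let $\partial_{xy}$ be the derivative with respect to $A$ in the direction $E_{xy}+E_{yx}$, where the $E_{xy}$ are the matrix units. Gaussian integration by parts reads
$$
\mathbb E_0\operatorname{tr}(A\Phi)=\frac1n\sum_{x,y}\mathbb E_0\,(\partial_{xy}\Phi)_{yx}.
$$
We take $\Phi=p(A)G_Iq(A)$ with polynomials $p,q$ and divide by $n$.

Since $\partial_{xy}G_{zt}=\chi(\sigma_z\cdot\sigma_t,\sigma_x\cdot\sigma_y)$, the derivative of $G_I$ contributes exactly $\kappa_n(p\otimes q)$. For the derivatives of the polynomials we use
$$
\sum_{x,y}\big(P(E_{xy}+E_{yx})Q\big)_{yx}=\operatorname{tr}P\operatorname{tr}Q+\operatorname{tr}(PQ^T).
$$
In each application one of $P,Q$ is a power of $A$ and the other contains a single factor $G_I$. The last trace is then $O(n)$ in expectation and disappears in the limit. With
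$$
\mathcal Tp(\lambda)=\int\frac{p(\lambda)-p(\lambda')}{\lambda-\lambda'}\,\rho(d\lambda')
$$
we obtain
$$
\lim\kappa_n(p\otimes q)=\nu\big(\lambda pq-q\,\mathcal Tp-p\,\mathcal Tq\big).\tag{3.4}
$$
For $p=\lambda^{2j}$ and $q=1$ the right side is at most $C(j+1)4^j$. Hence the moments converge to those of a measure $\kappa$ on $[-2,2]^2$, which implies weak convergence. The choice $p=q=1$ gives its mass.

Finally, subtract (3.4) for $(p,\lambda q)$ from (3.4) for $(\lambda p,q)$. As $\mathcal T(\lambda p)=\lambda\mathcal Tp+\rho(p)$, the difference is $\nu(p)\rho(q)-\rho(p)\nu(q)$. This is (3.3). ∎

The second lemma bounds the susceptibilities from below. This is where $m_0\to0$ enters.

**Lemma 3.5.** *For every continuous, compactly supported $w\geq0$,*
$$
\nu(w)^3\leq\tfrac{15}4\,\hbar^2e_0\;\rho(w)\;\kappa(w\otimes w).\tag{3.5}
$$

*Proof.* Define
$$
\mathcal V=\mathbb E_0\frac1{n^2}\sum_{i,j}w(\lambda_i)w(\lambda_j)\operatorname{Var}(O_{ij}),\qquad\mathcal C=\mathbb E_0\frac1{n^2}\sum_{i,j}w(\lambda_i)w(\lambda_j)\,c(O_{ij}).
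$$
Both are bounded by Lemma B.1. Summing (2.3) and using Cauchy–Schwarz, we get
$$
(\lim\mathcal V)^2\leq\tfrac14\,\kappa(w\otimes w)\,\lim\mathcal C.\tag{3.6}
$$

For a real symmetric matrix $P$ on $I$ let
$$
M^{ab}(P)=\frac1n\sum_{x,y\in I}P_{xy}\,\sigma_x^a\sigma_y^b .
$$
Its norm is at most $\|P\|$ and its adjoint is $M^{ba}(P)$. Let $\mathsf M^{ab}$ and $\mathsf U^{ab}$ be the Hermitian parts of $M^{ab}(w(A))$ and $M^{ab}(A)$. They form symmetric $3\times3$ matrices of operators, and $\operatorname{tr}$ below refers to the indices $a,b$.

*Step 1: energy bounds.* Let $e(A)$ be the largest eigenvalue of the operator $\operatorname{tr}\mathsf U$. It is a Lipschitz function of $A$, so Gaussian concentration shows that its variance is $O(1/n)$.

Compare the Gibbs state with the tensor product of its restriction to $V\setminus I$ and a top eigenvector of $\operatorname{tr}\mathsf U$. By subadditivity, this trial state loses at most $n\log(2S+1)$ in entropy. The Gibbs variational principle yields
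$$
0\leq e(A)-\langle\operatorname{tr}\mathsf U\rangle\leq\frac Cn\sum_{x\in I}\langle|F_x^{\rm out}|^2\rangle^{1/2}+\frac C\beta .
$$
Since $\mathbb E_0\langle\operatorname{tr}\mathsf U\rangle=\nu_n(\lambda)$, it follows from (3.2) that $e(A)\to e_0$ in probability.

For a unit vector $u\in\mathbb R^3$, the operator $u\cdot\mathsf Uu$ is diagonal in the product basis in which all $u\cdot\sigma_x$ are diagonal. In these basis states the transverse spin components have mean zero. The expectations of $u\cdot\mathsf Uu$ and $\operatorname{tr}\mathsf U$ in them thus differ only through the terms $x=y$. This shows
$$
\operatorname{tr}\mathsf U\leq e(A),\qquad u\cdot\mathsf Uu\leq e(A)+\max_x|A_{xx}|.\tag{3.7}
$$

*Step 2: passage to commuting matrices.* Restrict to events, of probability tending to one, on which $\|A\|\leq3$ and on which $\max_x|A_{xx}|+|e(A)-e_0|\to0$ uniformly. There the entries of $\mathsf M$ and $\mathsf U$ are uniformly bounded, and by Lemma B.1 their commutators tend to zero in norm.

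In the $C^*$-algebra of bounded sequences modulo null sequences, these entries generate a commutative subalgebra. By the Gelfand and Riesz theorems, a subsequential limit of $\mathbb E_0\langle\cdot\rangle$ on it is the expectation $\mathbf E$ of a pair $(M,U)$ of random real symmetric $3\times3$ matrices. Operator inequalities pass to this limit. Since $w\geq0$ and (3.7) holds,
$$
M\geq0,\qquad U\leq e_0\mathbf 1,\qquad\operatorname{tr}U\leq e_0,\qquad\mathbf E\operatorname{tr}M=\nu(w).
$$
Moreover, Lemma B.1 gives
$$
\lim\mathcal V=\mathbf E\operatorname{tr}M^2,\qquad\lim\mathcal C=2\hbar^2\rho(w)\,\mathbf E\big[\operatorname{tr}U\operatorname{tr}M-\operatorname{tr}(UM)\big].
$$

*Step 3: the anisotropy of $M$.* Let $\mu$ be the largest eigenvalue of $M$. Then
$$
\operatorname{tr}U\operatorname{tr}M-\operatorname{tr}(UM)=(\operatorname{tr}M-\mu)\operatorname{tr}U+\operatorname{tr}\big(U(\mu\mathbf 1-M)\big)\leq2e_0\mu .
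$$
Put $\gamma=\nu(w)/3$, which we may assume to be positive. Let $M_0$ be the traceless part of $M$, and define $t\geq0$ by $\mathbf E\operatorname{tr}M_0^2=3\gamma^2t^2$. The largest eigenvalue of $M_0$ is at most $(\frac23\operatorname{tr}M_0^2)^{1/2}$. Therefore
$$
\mathbf E\operatorname{tr}M^2\geq3\gamma^2(1+t^2),\qquad\mathbf E\mu\leq\gamma(1+\sqrt2\,t).
$$
Inserting these bounds in (3.6), we find
$$
9\gamma^3\,\frac{(1+t^2)^2}{1+\sqrt2\,t}\leq\hbar^2e_0\,\rho(w)\,\kappa(w\otimes w).
$$
The fraction is at least $4/5$, because $1+2t^2-\frac45(1+\sqrt2\,t)$ has negative discriminant. This proves (3.5). ∎

Together, the two lemmas give the infrared bound.

**Lemma 3.6.** *One has $e_0>0$, and $\nu=\varphi\rho$ with a density satisfying*
$$
\varphi(\lambda)\leq\hbar\,\sqrt{\frac{15\,e_0}{8\,(2-\lambda)}}\qquad\text{for a.e. }\lambda\in(-2,2).\tag{3.8}
$$

*Proof.* By monotone convergence, (3.5) extends to indicator functions of open sets. It follows that $e_0>0$ and that $\nu$ has a density $\varphi$ with respect to $\rho$. By (3.3), off the diagonal,
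$$
\kappa=\frac{\varphi(\lambda)-\varphi(\lambda')}{\lambda-\lambda'}\;\rho\otimes\rho.\tag{3.9}
$$
Since $\kappa\geq0$, we may take $\varphi$ to be nondecreasing.

We claim that $\kappa$ has no mass on the diagonal. Recall that $\mathrm{p.v.}\!\int\rho(d\lambda')/(\lambda-\lambda')=\lambda/2$ on $(-2,2)$. By antisymmetry this gives, for every $s$,
$$
2\iint_{\lambda'<s<\lambda}\frac{\rho(d\lambda)\,\rho(d\lambda')}{\lambda-\lambda'}=\int_{\lambda>s}\lambda\,\rho(d\lambda).
$$
Integration against the Stieltjes measure $d\varphi(s)$ shows that the right side of (3.9) has mass $\int\lambda\varphi\,d\rho=e_0$. This is the total mass of $\kappa$, which proves the claim.

For an interval $\Delta$ compactly contained in $(-2,2)$ we have
$$
\iint_{\Delta^2}\frac{\varphi(\lambda)-\varphi(\lambda')}{\lambda-\lambda'}\,d\lambda\,d\lambda'=\int_\Delta k_\Delta(s)\,d\varphi(s),\qquad k_\Delta(s)=2\iint_{\substack{\lambda,\lambda'\in\Delta\\ \lambda'<s<\lambda}}\frac{d\lambda\,d\lambda'}{\lambda-\lambda'} .
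$$
The kernel satisfies $0\leq k_\Delta\leq2|\Delta|$ and $\int_\Delta k_\Delta\,ds=|\Delta|^2$. For almost every $\lambda_0$, Lebesgue's differentiation theorem for the measure $d\varphi$ shows that this integral is $|\Delta|^2(\varphi'(\lambda_0)+o(1))$ as $\Delta$ shrinks to its center $\lambda_0$. Taking $w=1_\Delta$ in (3.5), we conclude that
$$
\varphi^3\leq\tfrac{15}4\,\hbar^2e_0\,\varphi'\qquad\text{a.e.}
$$
If $\varphi(\lambda)>0$, then $\varphi^{-2}$ is positive and nonincreasing on $[\lambda,2)$. Hence
$$
\varphi(\lambda)^{-2}\geq\int_\lambda^2\frac{2\varphi'}{\varphi^3}\,ds\geq\frac{8\,(2-\lambda)}{15\,\hbar^2e_0},
$$
which is (3.8). ∎

We now use the sum rules $\nu(1)=1$ and $\nu(\lambda)=e_0$. As $\hbar^2\leq4/3$, Lemma 3.6 gives
$$
2\sqrt{e_0}\leq1+e_0=\int(1+\lambda)\,\varphi\,d\rho\leq\sqrt{\frac{5e_0}2}\int_{-1}^2\frac{(1+\lambda)\sqrt{2+\lambda}}{2\pi}\,d\lambda=\sqrt{\frac52}\;\frac{58}{15\pi}\,\sqrt{e_0}.
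$$
The last constant is smaller than $1.95$. Since $e_0>0$, this is a contradiction, and Theorem 3.3(ii) follows. ∎

### 3.4. Proof of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* (i) Theorem 3.3(i) and Corollary 3.2 give $\mathbb E\,m(V)/|V|\geq1-C\hbar^{1/2}\geq1-CS^{-1/2}$. Now apply Theorem 2.3.

(ii) Since $\operatorname{tr}(\mathbb EG)^2\leq|V|\,\|\mathbb EG\|$, it suffices to bound $f\cdot(\mathbb EG)f/|V|$ uniformly over deterministic unit vectors $f$.

For configurations $\omega$ of classical unit spins let $\mathcal E(\omega)=\sum_{x<y}J_{xy}\,\omega_x\cdot\omega_y$, and let $\mathcal E_*\geq0$ be its maximum. Lemma A.1 and Cauchy–Schwarz give $\mathbb E\mathcal E_*\leq C|V|$. Put $r=S/(S+1)$. We use two properties of spin coherent states [15], both for $x\neq y$:

- In the product coherent state labeled by $\omega$, the expectation of $\sigma_x\cdot\sigma_y$ is $r\,\omega_x\cdot\omega_y$.
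- If $\omega$ is drawn from the Husimi distribution of the ground state, the mean of $\omega_x\cdot\omega_y$ is $rG_{xy}$.

The Husimi mean of $\mathcal E$ is therefore at least $r^2\mathcal E_*$. Let $\zeta=S^{-1/2}$ and $\mathcal N=\{\omega:\mathcal E(\omega)\geq\mathcal E_*-\zeta|V|\}$. By Markov's inequality, $\omega\in\mathcal N$ with joint probability at least $1-C\zeta$. Thus
$$
\frac{f\cdot(\mathbb EG)f}{|V|}\leq\frac1{|V|}+C\zeta+\frac3{\sqrt{|V|}}\;\mathbb E\sup_{\omega\in\mathcal N}\Big|\sum_xf_x\omega_x\Big|.\tag{3.10}
$$
The law of $\mathcal N$ is invariant under the classical gauge transformations $\omega_x\mapsto\pm\omega_x$. In the last term we may hence replace $f_x$ by $s_xf_x$, with independent uniform signs $s_x$.

We next show that $\mathcal N$ has small entropy. Partition $V$ into cubes $B$ of a fixed dyadic side $\ell$. Let $\Gamma(\omega)$ list the products $\omega_x\cdot\omega_y$ over all pairs within a common cube, and let $W$ be an independent standard Gaussian vector indexed by these pairs. Adding $\eta\,W\cdot\Gamma$ to $\mathcal E$ multiplies each variance by at most $1+\eta^2\ell^{2\alpha}$. The expected maximum is monotone in the variances, so it increases by at most $C_\ell\eta^2|V|$. With $\eta=\sqrt\zeta$ we obtain
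$$
\mathbb E\sup_{\omega\in\mathcal N}W\cdot\Gamma(\omega)\leq C_\ell\sqrt\zeta\,|V| .
$$
Let $\mathcal N_0\subset\mathcal N$ be a set of maximal size whose images under $\Gamma$ are $\varepsilon\sqrt{|V|}$-separated. Sudakov's minoration [3] gives
$$
\mathbb E\sqrt{\log|\mathcal N_0|}\leq C_\ell\,\varepsilon^{-1}\sqrt{\zeta|V|} .
$$

Scalar products determine vectors up to an element of $O(3)$. By compactness, every $\omega\in\mathcal N$ is therefore within $\ell^2$-distance $b_\ell(\varepsilon)\sqrt{|V|}$ of some $\omega^0\in\mathcal N_0$, after an orthogonal transformation in each cube. Here $b_\ell(\varepsilon)\to0$ as $\varepsilon\to0$. Consequently
$$
\Big|\sum_xs_xf_x\omega_x\Big|\leq b_\ell(\varepsilon)\sqrt{|V|}+\max_{\omega^0\in\mathcal N_0}\sum_B\Big|\sum_{x\in B}s_xf_x\omega_x^0\Big| .
$$
For fixed $\omega^0$, the sum over $B$ has mean at most $\ell^{-d/2}\sqrt{|V|}$. It changes by at most $2|f_x|$ when $s_x$ is flipped, so it is sub-Gaussian with a bounded constant [3]. The last term of (3.10) is thus at most
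$$
3\big(b_\ell(\varepsilon)+\ell^{-d/2}+C_\ell\,\varepsilon^{-1}\sqrt\zeta\big).
$$
Let $K\to\infty$, $S\to\infty$, $\varepsilon\to0$ and $\ell\to\infty$, in this order. ∎

*Proof of Theorem 1.3.* Take $\delta$ from Theorem 3.3(ii), and let $g,h\leq\delta$. If $n\geq C\delta^{-8}g^{-4}$ with $C$ large, then $m_0\geq\delta$ and the error in Corollary 3.2 is at most $\delta/2$. Theorem 2.3 completes the proof. ∎

## Appendix A. A priori estimates

We use Gaussian concentration in the following form [3]. Suppose $Z_1,\dots,Z_N$ are nonnegative $L$-Lipschitz functions of independent standard Gaussians, each with mean at most $a$. Then the $L^2$-norm of $\max_jZ_j$ is at most $a+CL\sqrt{\log(2N)}$.

The first lemma controls local fields even when the couplings are not absolutely summable.

**Lemma A.1.** *Let $Z$ be a symmetric matrix on $V$ with zero diagonal and independent centered Gaussian entries above the diagonal. Assume $\sum_y\mathbb EZ_{xy}^2\leq v$ for all $x$. Then*
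$$
\mathbb E\sup_\Gamma\operatorname{tr}(Z^2\Gamma)\leq Cv|V|,
$$
*where $\Gamma$ ranges over the real positive semidefinite matrices with unit diagonal. In particular, in any state, even one depending on $Z$,*
$$
\mathbb E\sum_x\Big\langle\Big|\sum_yZ_{xy}\sigma_y\Big|^2\Big\rangle\leq Cv|V| .
$$

*Proof.* We recall the positive semidefinite Grothendieck inequality [19]. Let $s$ be the vector of signs of a Gaussian vector with covariance $\Gamma$. The covariance of $s$ has entries $\frac2\pi\arcsin\Gamma_{xy}$. By the power series of $\arcsin$ and the Schur product theorem, it dominates $\frac2\pi\Gamma$. Hence
$$
\operatorname{tr}(Z^2\Gamma)\leq\frac\pi2\max_{s\in\{\pm1\}^V}|Zs|^2 .
$$
Each $|Zs|$ has mean at most $\sqrt{v|V|}$ and Lipschitz constant at most $\sqrt{2v}$. Concentration with $N=2^{|V|}$ proves the first claim. The second is the case $\Gamma=G$. ∎

In the next two lemmas $\beta<\infty$, and $B$ is a block of side $R=2^k$ containing $N=nR^d$ spins. The susceptibility bound uses only the randomness inside $B$.

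**Lemma A.2.** *The quantity $X_B=\sum_{x<y\text{ in }B}\chi(\sigma_x\cdot\sigma_y)$ satisfies*
$$
\mathbb EX_B\leq Cg^{-1}\sqrt n\,R^\alpha N^{3/2}.
$$

*Proof.* Every coupling inside $B$ has standard deviation at least $\eta=gn^{-1/2}R^{-\alpha}$. We may thus write $J_{xy}=J'_{xy}+\eta W_{xy}$ there. Here $W$ is symmetric with zero diagonal, has independent standard Gaussian entries above the diagonal, and is independent of $J'$ and of the remaining disorder. Integration by parts in $W$ gives
$$
\eta\,\mathbb EX_B=\tfrac12\,\mathbb E\operatorname{tr}(WG_B)\leq\tfrac12N\,\mathbb E\|W\|\leq CN^{3/2},
$$
because $G_B\geq0$ and $\operatorname{tr}G_B=N$. ∎

**Lemma A.3.** *There are random variables $Y_B$ with*
$$
\mathbb E_kY_B\leq C\sqrt n\,R^{(d-\alpha)_+}\log(2R)
$$
*such that, for all unit vectors $f,f'\in\mathbb R^B$,*
$$
c\big(\sigma(f)\cdot\sigma(f')\big)\leq C\hbar^2NY_B,\qquad c(\sigma^a(f))\leq C\hbar^2Y_B .
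$$

*Proof.* Let $F_x^{\rm far}=\sum_{y:|\bar x-\bar y|>R}J_{xy}\sigma_y$ and
$$
Y_B=\max_{x\in B}\Big(\sum_{y:|\bar x-\bar y|\leq R}|J_{xy}|+h|\xi_x|\Big)+\Big(\sum_{x\in B}\langle|F_x^{\rm far}|^2\rangle\Big)^{1/2}.
$$
Each expression under the maximum has mean at most $C\sqrt n\,R^{(d-\alpha)_+}\log(2R)$. Its Lipschitz constant is bounded because $2\alpha>d$. Taking the maximum therefore adds at most $C\sqrt{\log(2N)}$.

For the second term we apply Lemma A.1 with $v=CR^{d-2\alpha}$. Its $\mathbb E_k$-expectation is at most $C(NR^{d-2\alpha})^{1/2}=C\sqrt n\,R^{d-\alpha}$. This proves the bound on $\mathbb E_kY_B$.

Now let $O=\sigma(f)\cdot\sigma(f')$. Put $u_x=|f_x|+|f'_x|$ and $t_x=Nu_x^2+\sqrt N\,u_x$. Then $t_x$ vanishes outside $B$, and $\sum_xt_x\leq CN$. The commutator $[O,\sigma_x^a]$ is a sum of four terms of the form $\pm i\hbar f_x\sigma_x^c\sigma^b(f')$ or $\pm i\hbar f'_x\sigma^b(f)\sigma_x^c$. With (2.1) this gives
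$$
\|[O,\sigma_x^a]\|\leq C\hbar\sqrt{t_x},\qquad\|[O,[O,\sigma_x^a]]\|\leq C\hbar^2t_x .
$$
By the Leibniz rule, $\|[O,[O,\sigma_x\cdot\sigma_y]]\|\leq C\hbar^2(t_x+t_y)$. These bounds handle the external field and all pairs at distance at most $R$.

For $x\in B$, the operator $F_x^{\rm far}$ acts outside $B$ and commutes with $O$. The remaining pairs thus contribute at most $C\hbar^2\sum_xt_x\langle|F_x^{\rm far}|^2\rangle^{1/2}$. Altogether $c(O)\leq C\hbar^2Y_B\sum_xt_x$.

For $O=\sigma^a(f)$ the same argument applies with $t_x=f_x^2$. ∎

## Appendix B. Variances and double commutators on an island

We keep the notation of Section 3.3. Repeated upper indices are summed.

**Lemma B.1.** *The commutator of any two entries of $\mathsf M$ and $\mathsf U$ has norm at most $C(1+\|A\|)^2n^{-1/2}$. Moreover, along the sequence (3.1),*
$$
\mathcal V=\mathbb E_0\langle\operatorname{tr}\mathsf M^2\rangle+o(1),\qquad\mathcal C=2\hbar^2\rho(w)\operatorname{Re}\mathbb E_0\big\langle\operatorname{tr}\mathsf U\operatorname{tr}\mathsf M-\operatorname{tr}(\mathsf U\mathsf M)\big\rangle+o(1).
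$$

*Proof.* Write $(P\sigma)_x=\sum_yP_{xy}\sigma_y$. For each fixed component,
$$
\sum_x(P\sigma^a)_x^2\leq n\|P\|^2,\qquad\|[M^{ab}(P),\sigma_z^c]\|\leq C\|P\|\,n^{-1/2}.\tag{B.1}
$$
The commutator of an operator $O$ with $M^{cd}(Q)$ equals
$$
\frac1n\sum_z\Big([O,\sigma_z^c]\,(Q\sigma^d)_z+(Q\sigma^c)_z\,[O,\sigma_z^d]\Big).
$$
The first assertion follows from (B.1) and Cauchy–Schwarz.

The difference $M^{ab}(P)-M^{ba}(P)$ equals $i\hbar n^{-1}\epsilon_{abc}\sum_xP_{xx}\sigma_x^c$. Since $\|G_I\|\leq m(I)$,
$$
\Big\langle\Big|\sum_xP_{xx}\sigma_x\Big|^2\Big\rangle\leq n\|P\|^2\,m(I).\tag{B.2}
$$
Recall that $m(I)\leq n$ and $\mathbb E_0\,m(I)=o(n)$. In expectations of products of two factors, we may therefore replace $M^{ab}(w(A))$ and $M^{ab}(A)$ by their Hermitian parts at a cost $o(1)$.

From now on we abbreviate $w_{xy}=w(A)_{xy}$, $M^{ab}=M^{ab}(w(A))$ and $\tau_x=(w(A)\sigma)_x$.

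*The variance.* The squared means contribute
$$
n^{-2}\operatorname{tr}\big(w(A)G_Iw(A)G_I\big)\leq Cm(I)/n,
$$
whose expectation tends to zero. Writing $O_{ij}^2=\sigma^a(f_i)\sigma^a(f_j)\sigma^b(f_j)\sigma^b(f_i)$, we have
$$
\frac1{n^2}\sum_{i,j}w(\lambda_i)w(\lambda_j)\,O_{ij}^2=\frac1n\sum_x\tau_x^aM^{ab}\sigma_x^b .
$$
By (B.1), this differs from $M^{ab}M^{ab}$ by $O(n^{-1/2})$ in norm. The formula for $\mathcal V$ follows.

*The double commutator.* Let $F_x=\sum_yJ_{xy}\sigma_y+h\xi_x$ be the full local field. Lemma A.1 gives
$$
\mathbb E_0\sum_{x\in I}\langle|F_x|^2\rangle\leq Cn.\tag{B.3}
$$
For $x,z\in I$ put $T_x^a=[H,\sigma_x^a]=-i\hbar\,\epsilon_{cae}\,\sigma_x^eF_x^c$ and $D_{zx}^{ba}=[\sigma_z^b,T_x^a]$. The commutation relations give
$$
D_{xx}^{ba}=\hbar^2\big(\delta^{ab}\sigma_x\cdot F_x-\sigma_x^aF_x^b\big),\qquad D_{zx}^{ba}=\hbar^2A_{xz}\big(\sigma_x^b\sigma_z^a-\delta^{ab}\sigma_x\cdot\sigma_z\big)\quad(z\neq x).
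$$
We have $[H,\sigma_x\cdot\sigma_y]=T_x^a\sigma_y^a+\sigma_x^aT_y^a$, and $T_x^a$ is anti-Hermitian. In the position basis, therefore,
$$
n^2\mathcal C=2\operatorname{Re}\mathbb E_0\sum_{x,y,z,t}w_{xz}w_{yt}\big\langle[\sigma_z^b\sigma_t^b,\,T_x^a\sigma_y^a]\big\rangle=2\operatorname{Re}\mathbb E_0\langle Q_1+Q_2+Q_3+Q_4\rangle .
$$
The four terms come from the Leibniz rule:
$$
Q_1=n\Big(\sum_{x,z}w_{xz}D_{zx}^{ba}\Big)M^{ba},\qquad Q_2=\sum_{x,t}\tau_x^bD_{tx}^{ba}\tau_t^a,
$$
$$
Q_3=i\hbar\,\epsilon_{bac}\sum_xT_x^a\sum_yw_{xy}\sigma_y^c\tau_y^b,\qquad Q_4=i\hbar\,\epsilon_{bac}\sum_xT_x^a\tau_x^b\sum_yw_{yy}\sigma_y^c .
$$

The last three terms contribute $o(n^2)$:

- In $Q_2$, first omit $F_x^{\rm out}$ from $D_{xx}$. The remaining operator-valued matrix has norm at most $C\max_x\sum_y|A_{xy}|\leq C\sqrt n\,\|A\|$. By (B.1) it contributes $O(n^{3/2})$. As $F_x^{\rm out}$ commutes with the spins in $I$, the omitted part is bounded by $Cn\sum_x\langle|F_x^{\rm out}|^2\rangle^{1/2}$. Its expectation is $o(n^2)$ by (3.2).
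- In $Q_3$, the sum over $y$ has norm at most $C\sqrt n$ by (B.1). With (B.3), the contribution is $O(n^{3/2})$.
- For $Q_4$, Cauchy–Schwarz and (B.1)–(B.3) give the bound $Cn^{3/2}(\mathbb E_0\,m(I))^{1/2}=o(n^2)$.

It remains to evaluate $Q_1$. The matrix $w(A)$ is bounded and its law is invariant under orthogonal conjugation. The moments of a uniform unit vector then give
$$
\mathbb E_0|w_{xx}-\rho(w)|^2\to0,\qquad\mathbb E_0\,w_{xz}^4\leq Cn^{-2}\quad(x\neq z).\tag{B.4}
$$

Consider first the terms $x\neq z$. Let $P_{xz}=w_{xz}A_{xz}$ for $x\neq z$ and $P_{xx}=0$. By (B.4) and Cauchy–Schwarz, $\mathbb E_0\operatorname{tr}P^2\leq C$. The off-diagonal part of $\langle Q_1\rangle$ is bounded by
$$
Cn\sum_x\langle|(P\sigma)_x|^2\rangle^{1/2}\leq Cn^{3/2}\big(m(I)\operatorname{tr}P^2\big)^{1/2},
$$
whose expectation is $o(n^2)$.

In the terms $x=z$ we may replace $w_{xx}$ by $\rho(w)$, by (B.3) and (B.4). We may then replace $F_x$ by $(A\sigma)_x$, by (3.2) and $\mathbb E_0A_{xx}^2=2/n$. Each replacement costs $o(n^2)$. This leaves
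$$
\mathbb E_0\langle Q_1\rangle=n^2\hbar^2\rho(w)\,\mathbb E_0\big\langle\big(\delta^{ab}M^{cc}(A)-M^{ab}(A)\big)M^{ba}\big\rangle+o(n^2).
$$
Passing to Hermitian parts gives the formula for $\mathcal C$. ∎
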